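\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cg}{{\mathcal G}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}

\begin{document}

\title[Dislocation measures by grafting]{Dislocation measures of the
fragmentation at height: a proof by grafting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Delmas' formula for the dislocation measures
of the fragmentation at height of a L\'evy tree. We cut the coding
L\'evy excursion either at a node or at a level, and observe that the
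part below the cut has the same distribution in both cases. The formula
is then read off from the parts above the cut. The proof relies on the
Markov property and on classical duality for the L\'evy process. It uses
no spinal decomposition and does not need the height process to be
continuous.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Le Gall and Le Jan \cite{lglj}, a critical or
sub-critical spectrally positive L\'evy process $X$, with Laplace
exponent $\psi$, codes a continuous random tree through its height
process $H$. Under the excursion measure $\N$, the process $H$ is lower
semi-continuous and lives on an interval $[0,\sigma]$. The connected
components of $\{H>t\}$ break into smaller ones as $t$ grows. Their
ranked lengths $\Lambda(t)$ form the fragmentation at height.

The rate at which a fragment splits is described by a dislocation
measure. It was found by Bertoin \cite{b:ssf} in the Brownian case and
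by Miermont \cite{m} in the stable case. The main result of Delmas
\cite[Theorem 5.1]{d} treats a general $\psi$ with infinite variation
and no Brownian part. It says that a tagged fragment of size $r$ splits
at rate $\nu^*_r=r^{-1}\nu_r$, where $\nu_r$ is the dislocation measure
of the fragmentation at nodes of Abraham and Delmas \cite{ad}. We give a
simpler proof of this result, stated below as Theorem \ref{theo:main}.

The proof in \cite{d} is a computation of Laplace functionals with the
measure-valued exploration process $\rho$ and its dual $\eta$. It calls
on the Markov property and Poisson decomposition of $\rho$, and on the
time reversibility and Poisson representation of $(\rho,\eta)$, all from
\cite{dlg02}. Later computations of this kind, such as \cite{v} and
\cite[Lemma 6.1]{adn1}, start from Bismut-type formulas. The theorem
could likewise be deduced from the decomposition of the tree along a
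spine, see \cite[Theorem 4.5]{dlg05} and \cite{ad13}. But that
decomposition already gives the joint law of all the pieces which leave
the tagged fragment, so the work would only be moved into its proof.

We need none of these results. Let $\pi$ be the L\'evy measure of $X$,
and let $\Pi$ be the ``law'' of $X$ started according to $\pi$ and
stopped at $0$. The proof consists of two observations.
\begin{itemize}
\item An excursion with a marked fragment at a Lebesgue distributed
  level is an excursion into which an independent path of ``law'' $\N$
  has been inserted, at a Lebesgue distributed time. This is the Markov
  property at a ladder time.
\item An excursion with a marked jump has the same description, with
  $\Pi$ in place of $\N$. This is the compensation formula.
\end{itemize}
Below the level of insertion, the fragmentation sees only the duration
of the inserted path. The dislocation measures are therefore obtained by
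disintegrating $\Pi$ with respect to the distribution of the duration
under $\N$. Since the part below the cut never has to be computed, the
argument applies to all predictable test functions, while the
computation in \cite{d} is written for deterministic ones.

The plan of evaluating a sum over nodes and an integral over levels, and
then comparing them, is that of \cite{d}. Grafting is a standard tool
for L\'evy trees, and both observations have close relatives. The first
is an integrated form of the branching property of \cite{dlg02,dlg05}.
The second is a first moment counterpart of the decomposition along
large nodes of Abraham, Delmas and Nassif \cite{adn2}, see also
\cite{adv}. Our contribution is to obtain both directly from $X$ and to
notice that they suffice.

Section \ref{sec:not} lists the facts on $X$ and $H$ that we quote.
Section \ref{sec:graft} describes the effect of an insertion on the
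height process. The theorem is stated and proved in Section
\ref{sec:dm}.

\section{Notations}
\label{sec:not}

Our hypotheses are those of \cite{d}. Under $\P$, the L\'evy process $X$
starts from $0$ and satisfies
$\E[\expp{-\lambda X_s}]=\expp{s\psi(\lambda)}$, where
\[
\psi(\lambda)=\alpha_0\lambda+\int_{(0,\infty)}
\big(\expp{-\lambda\ell}-1+\lambda\ell\big)\,\pi(d\ell),
\]
$\alpha_0\geq0$, $\int(\ell\wedge\ell^2)\,\pi(d\ell)<\infty$ and
$\int_{(0,1)}\ell\,\pi(d\ell)=\infty$. Put $I^r_s=\inf_{[r,s]}X$ and
$I_s=I^0_s$. Let $\cs^\downarrow$ be the set of summable non-increasing
sequences of non-negative numbers. Test functions are always measurable
and non-negative.

The following is classical, see \cite[Chapters IV and VII]{b:lp}. The
process $X$ enters both open half-lines immediately. The first passage
times $S_\ell=\inf\{s;X_s<-\ell\}$ form a subordinator with Laplace
exponent $\phi=\psi^{-1}$, no drift and infinite L\'evy measure $\pi_*$.
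Let $\N$ be the excursion measure of $X-I$ for the local time $-I$, and
let $\P_\ell$ be the law of $(\ell+X_s,\,s\leq S_\ell)$. Under $\N$, the
duration has distribution $\pi_*$, and the strong Markov property holds
at positive times: from position $y$ the excursion continues with law
$\P_y$. We set
\[
\Pi=\int\pi(d\ell)\,\P_\ell .
\]
The measures $\N$ and $\Pi$ are carried by \emph{paths}, that is
c\`adl\`ag functions $\omega:[0,\sigma]\to\R_+$ with no negative jumps
and $\omega(\sigma)=0$. We agree that $\omega(0-)=0$, and we also write
$X$ for the canonical path.

\subsection{The height process}
Let $\bar X$ be the supremum process of $X$. By
\cite[Section 1.1]{dlg02}, there is a sequence
$\varepsilon_k\downarrow0$ such that, $\P$-a.s.\ for all $s$, the limit
\begin{equation}
\label{eq:L}
L_s=\lim_{k\to\infty}\frac1{\varepsilon_k}\int_0^s
\ind_{\{\bar X_r-X_r<\varepsilon_k\}}\,dr
\end{equation}
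exists, and $L$ is a continuous local time of $\bar X-X$ at $0$. Write
$v\preceq s$ if $v\leq s$ and $X_{v-}<I^v_s$. Such a $v$ is a jump time
of $X$, and we call it a \emph{node below} $s$. We define
\begin{equation}
\label{eq:H}
\tilde H_s=\liminf_{k\to\infty}\frac1{\varepsilon_k}\int_0^s
\ind_{\{X_r-I^r_s<\varepsilon_k\}}\,dr,
\qquad
H_s=\sup\{\tilde H_v;\ v\preceq s\},
\end{equation}
with $\sup\emptyset=0$. This is the version of the height process used
in \cite{dlg02} and \cite{d}, where it appears as the supremum of the
support of $\sum_{v\preceq s}(I^v_s-X_{v-})\delta_{\tilde H_v}$. Its
construction in \cite[Section 1.2]{dlg02} gives the following, under
$\P$, $\P_\ell$ and $\N$: almost everywhere, $H$ is lower
semi-continuous, it vanishes exactly on $\{X=I\}$, and $H_s=\tilde H_s$
for Lebesgue almost every $s$.

We set $H=0$ after time $\sigma$, and write $H_{[r,s]}$ for the infimum
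of $H$ between $r$ and $s$. Let $\Lambda(t)\in\cs^\downarrow$ be the
ranked lengths of the components of $\{H>t\}$.

\subsection{The tagged excursion}
Let $\bQ$ be the measure on pairs (path, time) given by
\[
\bQ[F(X,s)]=\N\left[\int_0^\sigma F(X,s)\,ds\right].
\]
Let $\tau_a=\inf\{s;L_s>a\}$ be the ladder times. The duality between
excursions above the infimum and ladder times,
\cite[Proposition 1.1.4]{dlg02}, reads
\begin{equation}
\label{eq:dual}
\bQ\big[F(X_s-X_{(s-r)-},\ r\leq s)\big]
=\int_0^\infty\E\big[F(X_r,\ r\leq\tau_a);\ \tau_a<\infty\big]\,da .
\end{equation}
It is the continuous form of the fact that a random walk has stayed
positive up to time $n$ exactly when $n$ is a record time of the
reversed walk.

Take two independent copies $Y,Z$ of the L\'evy process. On the event
that $s=\tau_a(Y)$ is finite, build a path which equals
$Y_s-Y_{(s-r)-}$ at times $r\leq s$ and then follows $Y_s+Z$ until it
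hits $0$. Let $\bQ_a$ be the sub-probability law of this path tagged at
$s$. By \eqref{eq:dual} and the Markov property under $\N$,
\begin{equation}
\label{eq:Qa}
\bQ=\int_0^\infty\bQ_a\,da .
\end{equation}
Under $\bQ_a$, the integral in \eqref{eq:H} is the integral in
\eqref{eq:L} for $Y$ at time $\tau_a$. So the lower limit defining
$\tilde H_s$ is a limit, equal to $a$. In particular,
\begin{equation}
\label{eq:H=a}
H_s=a\quad\text{$\bQ_a$-a.e., for almost every $a$.}
\end{equation}

\section{Grafting}
\label{sec:graft}

Let $\omega$ be a function on $[0,\sigma]$, let $u\in[0,\sigma]$, and
let $\omega'$ be a function on $[0,\sigma']$ with $\omega'(\sigma')=0$.
Put $J=[u,u+\sigma']$, and let $c(r)=(r\wedge u)\vee(r-\sigma')$ be the
map which collapses $J$ to $u$. The graft of $\omega'$ on $\omega$ at
$u$ is defined on $[0,\sigma+\sigma']$ by
\[
(\omega\circledast_u\omega')(r)=
\begin{cases}
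\omega(c(r))&\text{if }r\notin J,\\
\omega(u)+\omega'(r-u)&\text{if }r\in J.
\end{cases}
\]

\begin{lem}
\label{lem:graft}
For $\bQ$-a.e.\ $(\omega,u)$ and every path $\omega'$, we have
\[
H(\omega\circledast_u\omega')=H(\omega)\circledast_uH(\omega').
\]
\end{lem}

\begin{proof}
By Section \ref{sec:not}, we may assume that $u>0$, that $\omega$ is
continuous at $u$ and goes below $\omega(u)$ immediately after $u$, and
that $\tilde H_u(\omega)$ is a limit, equal to $H_u(\omega)$. Let
$X=\omega\circledast_u\omega'$. On $J$ we have
$X\geq\omega(u)=X_{u-}=X_{u+\sigma'}$. Hence
$I^r_s(X)=I^{c(r)}_{c(s)}(\omega)$ unless $r$ and $s$ are both in $J$.

Let $s\notin J$. If $s$ is to the right of $J$, then $I^r_s(X)$ is a
constant smaller than $\omega(u)$ for $r\in J$. So, on whichever side
$s$ lies, $J$ contains no node below $s$ and does not contribute to the
integral in \eqref{eq:H} for large $k$. This gives
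$\tilde H_s(X)=\tilde H_{c(s)}(\omega)$ for all $s\notin J$, and then
$H_s(X)=H_{c(s)}(\omega)$.

Let $s\in J$. Splitting the integral at $u$ gives
$\tilde H_s(X)=H_u(\omega)+\tilde H_{s-u}(\omega')$. The nodes below $s$
are the nodes below $u$ in $\omega$, together with the nodes below $s-u$
in $\omega'$ shifted by $u$. Taking the supremum over them, we get
$H_s(X)=H_u(\omega)+H_{s-u}(\omega')$.
\end{proof}

For $M=\N$ or $M=\Pi$, we consider the measure
\[
\bG_M=\bQ(d\omega,du)\,M(d\omega')\,\ind_{\{0<s'<\sigma'\}}\,ds',
\]
where $\sigma'$ is the duration of $\omega'$. Under $\bG_M$ we define a
path, a tag and a level by
\begin{equation}
\label{eq:Xst}
X=\omega\circledast_u\omega',\qquad s=u+s',\qquad t=H_u(\omega).
\end{equation}

\section{Dislocation measures}
\label{sec:dm}

For $s\in(0,\sigma)$, the fragment containing $s$ at level $t$ has size
\[
\sigma^{s,t}=\int_0^\sigma\ind_{\{H_{[r,s]}>t\}}\,dr .
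\]
This is a non-increasing right-continuous function of $t$. Let $\ct_s$
be its set of jump times. For $0<t\leq H_s$, let $C^{s,t}$ be the
component of $\{H\geq t\}$ containing $s$. Its length is
$\sigma^{s,t-}$. The dislocation at level $t$ is the sequence
$x(t)\in\cs^\downarrow$ of the lengths of the components of $\{H>t\}$
which lie in $C^{s,t}$.

Let $\mu$ be the measure on $(0,\infty)\times\cs^\downarrow$ defined by
\[
\int F\,d\mu=\int\pi(d\ell)\,
\E\big[F\big(S_\ell,(\Delta S_y,\,y\leq\ell)\big)\big],
\]
the jumps of $S$ being ranked. Since $\{H>0\}=\{X>I\}$,
\begin{equation}
\label{eq:mu}
\text{$\mu$ is the distribution of $(\sigma,\Lambda(0))$ under $\Pi$.}
\end{equation}
As in \cite{d}, the kernel $(\nu^*_r,r>0)$ is given by
\begin{equation}
\label{eq:nu}
\mu(dr,dx)=\pi_*(dr)\,\nu^*_r(dx).
\end{equation}
By \cite[Theorem 9.1]{ad}, the measures $\nu_r=r\nu^*_r$ are the
dislocation measures of the fragmentation at nodes. We use only
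\eqref{eq:nu}, and Remark \ref{rem:ac} shows directly that such a kernel
exists.

Let $\N_r$ be $\N$ conditioned on $\sigma=r$, which is defined for
$\pi_*$-a.e.\ $r$. Under $\N$ or $\N_r$, let the tag $s^*$ be uniform on
$[0,\sigma]$ given $X$. The history up to level $t$ is recorded by
\[
K_t=\big(\sigma,\ s^*,\ (H_{[p,q]}\wedge t;\ p,q\geq0
\text{ rational})\big).
\]
Let $(\cg_t)$ be the right-continuous filtration generated by $K$. The
set $\{H>t\}$ is the union of the rational intervals $(p,q)$ with
$H_{[p,q]}>t$. So the whole fragmentation, the tagged fragment and its
dislocations are adapted. Intensity means dual predictable projection,
as in \cite{j}.

\begin{theo}[Delmas]
\label{theo:main}
Under $\N$, and under $\N_r$ for $\pi_*$-a.e.\ $r$, the point measure
$\sum_{t\in\ct_{s^*}}\delta_{(t,x(t))}$ has intensity
$\ind_{\{\sigma^{s^*,t-}>0\}}\,dt\,\nu^*_{\sigma^{s^*,t-}}(dx)$. That
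is, for every non-negative $(\cg_t)$-predictable function $W(t,x)$,
\begin{equation}
\label{eq:main}
\N\Bigg[\sum_{t\in\ct_{s^*}}W(t,x(t))\Bigg]
=\N\left[\int_0^\infty dt\,\ind_{\{\sigma^{s^*,t-}>0\}}
\int\nu^*_{\sigma^{s^*,t-}}(dx)\,W(t,x)\right],
\end{equation}
and the same holds for $\N_r$.
\end{theo}

\begin{rem}
The arXiv version of \cite[Theorem 5.1]{d} prints $\nu$ for $\nu^*$. Its
introduction and its Lemma 5.5, which is the case $W(t,x)=g(t)G(x)$,
show that $\nu^*$ is meant. The theorem passes to any smaller filtration
to which the point measure and the size of the tagged fragment are
adapted.
\end{rem}

We prove three lemmas. The first two are the observations of the
introduction, and the third translates them in terms of fragments.

\begin{lem}
\label{lem:level}
For every test function $F$,
\[
\bQ\left[\int_0^{H_s}F(X,s,t)\,dt\right]=\bG_\N[F(X,s,t)].
\]
\end{lem}

\begin{proof}
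Fix $t,b>0$. In the construction of $\bQ_{t+b}$, cut $Y$ at the time
$\tau_b$, and cut $Z$ when it hits $-Y_{\tau_b}$. The two initial pieces
build a tagged path $(\omega',s')$ of law $\bQ_b$. By the strong Markov
property, the increments after the cuts form two independent copies
$Y',Z'$ of the L\'evy process, independent of the initial pieces. Used
with the ladder time $\tau_t(Y')$, they build a tagged path $(\omega,u)$
of law $\bQ_t$. As $Y$ is at its supremum at time $\tau_b$, we have
$\tau_{t+b}(Y)=\tau_b(Y)+\tau_t(Y')$.

The path built from $(Y,Z)$ therefore runs through four pieces: the part
of $\omega$ before $u$, the part of $\omega(u)+\omega'$ before $s'$, the
rest of $\omega(u)+\omega'$, and the rest of $\omega$. In other words,
$\bQ_{t+b}$ is the image of $\bQ_t\otimes\bQ_b$ under
$(\omega\circledast_u\omega',u+s')$. By \eqref{eq:Qa} and
\eqref{eq:H=a}, the left-hand side of the lemma is
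$\int_0^\infty dt\int_0^\infty db\ \bQ_{t+b}[F(X,s,t)]$, that is
\[
\int_0^\infty dt\int\bQ_t(d\omega,du)
\int_0^\infty db\int\bQ_b(d\omega',ds')\,
F\big(\omega\circledast_u\omega',\,u+s',\,H_u(\omega)\big).
\]
We conclude by applying \eqref{eq:Qa} to each factor.
\end{proof}

\begin{lem}
\label{lem:node}
For every test function $F$,
\[
\bQ\Bigg[\sum_{v\preceq s}F(X,s,H_v)\Bigg]=\bG_\Pi[F(X,s,t)].
\]
\end{lem}

\begin{proof}
Let $f$ be a test function of a path and a time. Let $f_v(y)$ be the
mean of $f(\cdot,v)$ when $(X_r,\,r<v)$ is continued by a path of law
$\P_y$. The strong Markov property at jump times and the compensation
formula give
\[
\N\Bigg[\sum_{v;\,\Delta X_v>0}f(X,v)\Bigg]
=\N\Bigg[\sum_{v;\,\Delta X_v>0}f_v(X_v)\Bigg]
=\N\left[\int_0^\sigma du\int\pi(d\ell)\,f_u(X_u+\ell)\right].
\]
A path of law $\P_{y+\ell}$ consists of $y+\omega'$, with $\omega'$ of
law $\P_\ell$, followed by an independent path of law $\P_y$. For
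$y=X_u$, this last piece is distributed as the continuation of $X$ after
time $u$ under $\N$. Hence
\begin{equation}
\label{eq:jump}
\N\Bigg[\sum_{v;\,\Delta X_v>0}f(X,v)\Bigg]
=\int\bQ(d\omega,du)\int\Pi(d\omega')\,f(\omega\circledast_u\omega',u).
\end{equation}
Take $f(X,v)=\int\ind_{\{v\preceq s\}}F(X,s,H_v)\,ds$. In the grafted
path, $u\preceq s$ means $u\leq s<u+\sigma'$, and $u$ has height
$H_u(\omega)$ by Lemma \ref{lem:graft}.
\end{proof}

We write $\Lambda'$ for the sequence $\Lambda(0)$ of the path $\omega'$.

\begin{lem}
\label{lem:read}
\textup{(i)} Under $\bG_\N$ and $\bG_\Pi$, a.e.\
$C^{s,t}=[u,u+\sigma']$, $\sigma^{s,t-}=\sigma'$ and $x(t)=\Lambda'$.

\textup{(ii)} Under $\bQ$, a.e.\ the map $v\mapsto H_v$ is a bijection
from $\{v;\,v\preceq s\}$ onto $\ct_s$.
\end{lem}

\begin{proof}
(i) Let $\delta(\omega,u)$ be the length of the component of
$\{H(\omega)\geq H_u(\omega)\}$ containing $u$. By Lemma
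\ref{lem:graft}, $C^{s,t}$ contains $[u,u+\sigma']$ and has length
$\sigma'+\delta$. Under $\bG_\N$, the same lemma gives
$\sigma^{s,t}=\sigma'$. Since $\ct_s$ is countable, Lemma
\ref{lem:level} shows that $\sigma^{s,t}=\sigma^{s,t-}$ holds
$\bG_\N$-a.e. Thus $\delta=0$ $\bQ$-a.e., and $C^{s,t}=[u,u+\sigma']$
under both measures. On this interval $H-t$ is a translate of
$H(\omega')$, so $x(t)=\Lambda'$.

(ii) By (i) and \eqref{eq:jump}, a.e.\ each $v\preceq s$ is the left end
of $C^{s,H_v}$. So the map is injective. Its values lie in $\ct_s$,
because $\Lambda'$ has infinitely many non-zero terms under $\Pi$. Let
$D$ be the sum of the sizes of the jumps of $t\mapsto\sigma^{s,t}$ at
these values. The total decrease of this function is at most $\sigma$,
so $D\leq\sigma$, and it is enough to prove that $D=\sigma$.

Under $\bG_\Pi$, the jump at $t$ has size $\sigma'-\Lambda'_i$ when $s'$
falls in the $i$-th component of $\{H(\omega')>0\}$. Since
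$\sum_i\Lambda'_i=\sigma'$, its integral over $s'$ is
$\sum_{i\neq j}\Lambda'_i\Lambda'_j$. Let $\lambda>0$, and recall that
$\bQ[\expp{-\lambda\sigma}]=\int r\expp{-\lambda r}\pi_*(dr)
=\phi'(\lambda)$. Lemma \ref{lem:node}, \eqref{eq:mu} and the Mecke
formula for the jumps of $S$ give
\begin{align*}
\bQ[D\expp{-\lambda\sigma}]
&=\phi'(\lambda)\int\mu(dr,dx)\,\expp{-\lambda r}\sum_{i\neq j}x_ix_j\\
&=\phi'(\lambda)\int\pi(d\ell)\,\big(\ell\phi'(\lambda)\big)^2
\expp{-\ell\phi(\lambda)}
=\phi'(\lambda)^3\,\psi''(\phi(\lambda)).
\end{align*}
Differentiating $\psi(\phi(\lambda))=\lambda$ twice shows that this
equals $-\phi''(\lambda)=\bQ[\sigma\expp{-\lambda\sigma}]$, which is
finite. Hence $D=\sigma$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
On $\{t>0\}$, the predictable $\sigma$-field is generated by the sets
$\{K_a\in B,\ t>a\}$, and $K_a$ is a function of $K_t$ when $t>a$. So
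$W(t,x)$ is a measurable function of $(t,K_t,x)$. Under $\bQ$ and
$\bG_M$ we evaluate it with the tag $s^*=s$.

For the triple \eqref{eq:Xst}, Lemma \ref{lem:graft} gives
$H(X)\wedge t=(H(\omega)\wedge t)\circ c$. Hence $(t,K_t)$ depends on
$\omega'$ only through $\sigma'$. There is thus a single function $w$
such that
\[
W(t,x)=w(\omega,u,s',\sigma',x)
\]
under both $\bG_\Pi$ and $\bG_\N$. Lemmas \ref{lem:node} and
\ref{lem:read}, together with \eqref{eq:mu}, yield
\[
\bQ\Bigg[\sum_{t\in\ct_s}W(t,x(t))\Bigg]
=\int\bQ(d\omega,du)\int\mu(dr,dx)\int_0^r w(\omega,u,s',r,x)\,ds'.
\]
Lemmas \ref{lem:level} and \ref{lem:read} yield
\begin{multline*}
\bQ\left[\int_0^{H_s}dt\int\nu^*_{\sigma^{s,t-}}(dx)\,W(t,x)\right]\\
=\int\bQ(d\omega,du)\int\pi_*(dr)\,\nu^*_r(dx)
\int_0^r w(\omega,u,s',r,x)\,ds'.
\end{multline*}
The right-hand sides agree by \eqref{eq:nu}. Moreover $\sigma^{s,t-}$ is
positive for $t<H_s$ and zero for $t>H_s$. Replacing $W$ by $W/\sigma$,
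we obtain \eqref{eq:main}.

Now replace $W$ by $h(\sigma)W$, with $h$ arbitrary. For each $W$, this
gives \eqref{eq:main} under $\N_r$ for $\pi_*$-a.e.\ $r$. To choose the
null set independently of $W$, view the two sides as measures in the
variable $(t,K_t,x)$. At each $t\in\ct_{s^*}$ the tagged fragment loses
at least $x_2(t)$, which is positive. Taking $W=\ind_{\{x_2=0\}}$ and
$W=x_2$, we see that for a.e.\ $r$ both measures are carried by
$\{x_2>0\}$ and have mass at most $r$ once weighted by $x_2$. It is then
enough to compare the weighted measures on a countable generating
algebra.
\end{proof}

\begin{rem}
\label{rem:ac}
The existence of a kernel satisfying \eqref{eq:nu} also follows from
\eqref{eq:jump}. If $\pi_*(B)=0$, the choice $f=\ind_B(\sigma)$ gives
\[
\int\pi(d\ell)\int r\,\pi_*(dr)\,\P(r+S_\ell\in B)=0 .
\]
By the Mecke formula, the inner integral is
$\ell^{-1}\E[S_\ell;\,S_\ell\in B]$. Hence
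$\mu(B\times\cs^\downarrow)=0$. Being a countable sum of finite
measures, $\mu$ can therefore be disintegrated along $\pi_*$.
\end{rem}

\end{document}
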